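\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\brac}[1]{\left( #1\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[A short proof of sum-product with few prime factors]{A short proof of the sum-product theorem for integers with few prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short counting proof that, if every element of a finite set $A\subset\bbz$ has $O(1)$ distinct prime factors, then for either choice of sign
\[\max(\abs{A\pm A},\abs{AA})\geq \abs{A}^{2-o(1)}.\]
Agrawal, Bloom, and Petridis obtained the exponent $12/7$ from bounds for $S$-unit equations, and Zhang, Zeng, and Wang obtained the exponent $2$ by an entropy method. Our proof uses only unique factorisation and two elementary lemmas about $p$-adic balls. It also gives the optimal exponent for many-fold sums and products.
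\end{abstract}

\maketitle

Erd\H{o}s and Szemer\'{e}di \cite{ErSz83} conjectured that every finite $A\subset\bbz$ satisfies
\[\max(\abs{A+A},\abs{AA})\geq \abs{A}^{2-o(1)}.\]
We consider the case in which the number $\omega(a)$ of distinct primes dividing $a$ is small for each $a\in A$. Here Hanson, Rudnev, Shkredov, and Zhelezov \cite{HRSZ25} reached the exponent $5/3$, and this was improved as follows.

\begin{theorem}[Agrawal, Bloom, and Petridis \cite{ABP25}]\label{th-abp}
Fix $k\geq 1$. If $A\subset\bbz\backslash\{0\}$ is finite and $\omega(a)\leq k$ for every $a\in A$, then both $\max(\abs{A+A},\abs{AA})$ and $\max(\abs{A-A},\abs{AA})$ are at least $\abs{A}^{12/7-o(1)}$.
\end{theorem}

Their argument extends to sets of rationals, and to $k=o(\frac{\log\abs{A}}{\log\log\abs{A}})$. It covers a large part of $A$ by cosets of a multiplicative group of small rank, and then combines a deep bound for $S$-unit equations \cite{AmVi09} with path counting and inequalities between higher energies. Zhang, Zeng, and Wang \cite{ZZW26} have since replaced $12/7$ by $2$, in any fixed number field. They start from the same kind of covering, refine it by two selection lemmas, and finish with inequalities for entropy measures on trees.

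The purpose of this paper is to prove Theorem~\ref{th-abp}, with the exponent $2$, by a direct count which quotes no other result. The argument is clearest with three sets.

\begin{theorem}\label{th-main}
Let $k\geq 1$ and $n\geq 3$ be integers. Let $A,B\subset\bbq\backslash\{0\}$ and $C\subset\bbq$ be non-empty sets of size at most $n$, with $\omega(x)\leq k$ for every $x\in A\cup B$. Then
\[\max\brac{\frac{\abs{A+C}}{\abs{C}},\frac{\abs{AB}}{\abs{B}}}\geq \abs{A}\exp\brac{-O\big(k\log\log n+\sqrt{k\log n}\big)}.\]
\end{theorem}

Taking $B=A$ and $C=\pm A$ gives $\max(\abs{A\pm A},\abs{AA})\geq\abs{A}^{2-o(1)}$ whenever $k=o(\frac{\log\abs{A}}{\log\log\abs{A}})$, and in particular proves Theorem~\ref{th-abp}. When $B=A$ and $\abs{C}=\abs{A}$ the bound is not new: it is the rational case of \cite[Theorem 1.1]{ZZW26}. We do not treat other number fields.

The quantitative form of Theorem~\ref{th-abp}, \cite[Theorem 8]{ABP25}, has an explicit factor $O(k)^{-k}$, and so retains some content when $k$ is comparable to $\frac{\log\abs{A}}{\log\log\abs{A}}$. A weighted version of our count recovers that statement as well, again with $2$ in place of $12/7$; see Theorem~\ref{th-precise}.

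The freedom to choose $B$ and $C$ has the following further consequence. The first bound appears in \cite{ABP25} with $\frac23m+\frac13$ in place of the exponent $m$, and the second is proved there using $S$-unit equations. (See also \cite{ZZW26} for iterated sumsets of sets covered by few cosets.)

\begin{theorem}\label{th-many}
Fix $k\geq 1$ and $m\geq 2$. If $A\subset\bbq\backslash\{0\}$ is finite and $\omega(a)\leq k$ for every $a\in A$, then
\[\max(\abs{mA},\abs{A^{(m)}})\geq\abs{A}^{m-o(1)}\quad\textrm{and}\quad\abs{A+AA}\geq\abs{A}^{2-o(1)}.\]
\end{theorem}

Section~\ref{sec-defs} fixes notation, and Section~\ref{sec-sketch} describes the argument and what it owes to earlier work. The whole proof of Theorem~\ref{th-main}, and hence of Theorem~\ref{th-abp}, is in Sections~\ref{sec-light} and \ref{sec-count}. The last two sections are supplements, in which we prove Theorems~\ref{th-many} and \ref{th-precise}.

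\section{Definitions}\label{sec-defs}

We write $A+B$, $A-B$, and $AB$ for the sets of sums, differences, and products, and $mA$ and $A^{(m)}$ for the $m$-fold sum and product sets. Logarithms are natural and implied constants are absolute.

Let $\nu_p$ be the $p$-adic valuation on $\bbq$, with $\nu_p(0)=\infty$. A prime $p$ \emph{divides} a non-zero rational $x$ if $\nu_p(x)\neq 0$, and in that case we call $p^{\nu_p(x)}$ a \emph{component} of $x$. The number of components is $\omega(x)$, and their product is $\abs{x}$.

For a prime $p$ and $j\in\bbz$, the \emph{ball} of level $j$ around $x\in\bbq$ is
\[D_p(x,j)=\{y\in\bbq:\nu_p(y-x)\geq j\}.\]
The balls of a given level partition $\bbq$, and each ball of level $j$ is a disjoint union of balls of level $j+1$, its \emph{children}. The next definition depends on a real parameter $t\geq 2$, which is chosen at the end of the proof.

\begin{definition}
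Let $X\subset\bbq$ be finite and non-empty. A child $D'$ of a ball $D$ is \emph{heavy for $X$} if
\[\abs{X\cap D'}\geq(1-2^{-t})\abs{X\cap D}.\]
For $x\in\bbq$, not necessarily in $X$, the set of \emph{light scales} of $x$ is
\[T_p(X,x)=\{j\in\bbz:\textrm{the child }D_p(x,j+1)\textrm{ of }D_p(x,j)\textrm{ is not heavy for }X\}.\]
\end{definition}

A ball which meets $X$ has at most one child that is heavy for $X$. If a ball misses $X$ then all of its children are heavy.

\section{Sketch of the proof}\label{sec-sketch}

The model case is $A=\{p^ir:1\leq i\leq N,\ r\in R\}$, where $R$ is a set of primes other than $p$. Here $\abs{AA}$ is about $\abs{A}^2/N$, so we have to show that $A+C$ is large when $N$ is large.

A point has only logarithmically many light scales, and dilating by $p^i$ shifts them by $i$. Hence, for most $a=p^ir\in A$ and $c\in C$, the light scales of $c$ in $C$ avoid both $i$ and the light scales of $a$ in $p^iR$. Such a pair is almost determined by its sum $s$, in two steps.
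\begin{enumerate}
\item The points $s$ and $c$ separate at scale $i$. Since $c$ goes into the heavy child, $i$ is a light scale of $s$. This leaves few choices for $i$.
\item Given $i$, the point $a$ lies in both $p^iR$ and $s-C$, and no scale is light for it in both sets. By Lemma~\ref{lem-two} there are few such points.
\end{enumerate}

For a general set $A$ we do not look for a subset resembling the model. We simply separate the elements for which the shift succeeds, at some prime, from those for which it always fails. The first kind give many sums. For the second kind, failure confines the exponent of each popular prime to a short list. Those exponents are essentially all that a product $ab$ conceals about $a$, so these elements give many products.

The use of popular primes, and the recovery of a coprime factor from a product, come from \cite{HRSZ25}; the version with two sets is from \cite{ABP25}. The two-step plan for sums, including the shifting of scales, is found in \cite{ZZW26}. Step (1) corresponds to Lemmas 2.3 and 4.1 of that paper, and step (2) to its Lemma 2.1 and Proposition 3.3. Valuations were applied to this problem by Chang \cite{Ch03}, comparing the branching scales of trees goes back to Bourgain \cite{Bo03}, and heavy children are borrowed from Sleator and Tarjan \cite{SlTa83}. We make two simplifications, both of which remain after \cite{ZZW26} is specialised to $\bbq$. A short induction (Lemma~\ref{lem-two}) replaces the entropy inequalities, and the splitting of $A$ replaces the coset covering and both selection lemmas.

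Although crude, the count is sharp for fixed $k\geq 2$, up to the constant in the exponential. To see this, let $w$ be large, let $N=2^w$, and let $Y$ consist of the sums of $w$ distinct powers $2^i$ with $0\leq i<2N$. The primes contain arbitrarily long arithmetic progressions \cite{GrTa08}, so there are $x,d\geq1$ such that $x+dy$ is an odd prime for all $y\in Y$. Put
\[A=\{2^i(x+dy):0\leq i<N,\ y\in Y\}.\]
Then $\abs{A}=N\binom{2N}{w}$, so $\log\abs{A}\asymp w^2$, and $\abs{AA}\leq 2^{1-w}\abs{A}^2$. Each element of $A+A$ has the form $(2^i+2^{i'})x+dz$, where $z$ is a sum of $2w$ powers of two less than $2^{3N}$. Thus
\[\abs{A+A}\leq N^2\binom{3N+2w}{2w}\ll\sqrt{w}\,(9/16)^w\abs{A}^2,\]
and both sets have size at most $\abs{A}^2\exp(-c\sqrt{\log\abs{A}})$ for an absolute $c>0$.

\section{Light scales}\label{sec-light}

In this section $p$ is any prime, and $X,Y\subset\bbq$ are finite and non-empty.

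\begin{lemma}\label{lem-one}
Let $x\in\bbq$.
\begin{enumerate}
\item We have $\abs{T_p(X,x)}\leq 1+2^t\log\abs{X}$.
\item If $\lambda,s\in\bbq$ and $\lambda\neq0$ then $T_p(\lambda X+s,\lambda x+s)=T_p(X,x)+\nu_p(\lambda)$.
\item If $x\in X$ and $y\in\bbq\backslash\{x\}$ then $\nu_p(y-x)\in T_p(X,x)\cup T_p(X,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integer $\abs{X\cap D_p(x,j)}$ is non-increasing in $j$. At each light scale it is positive, and it then loses more than a proportion $2^{-t}$ of its value. If there are $m\geq1$ light scales then $(1-2^{-t})^{m-1}\abs{X}\geq 1$, which gives (1).

For (2), the map $z\mapsto\lambda z+s$ takes $D_p(x,j)$ onto $D_p(\lambda x+s,j+\nu_p(\lambda))$.

For (3), let $j=\nu_p(y-x)$. Then $x$ and $y$ lie in different children of $D_p(x,j)$. This ball meets $X$, so these children cannot both be heavy.
\end{proof}

\begin{lemma}\label{lem-two}
The set
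\[Z=\{z\in X\cap Y:T_p(X,z)\cap T_p(Y,z)=\emptyset\}\]
has at most $(\abs{X}\abs{Y})^{1/t}$ elements.
\end{lemma}
\begin{proof}
We show by induction on $\abs{Z\cap D}$ that every ball $D$ satisfies
\[\abs{Z\cap D}\leq(\abs{X\cap D}\abs{Y\cap D})^{1/t}.\]
This is clear if $\abs{Z\cap D}\leq1$. Otherwise, after shrinking $D$ without changing $Z\cap D$, we may assume that at least two of its children meet $Z$. By the definition of $Z$, each such child is heavy for $X$ or for $Y$. Hence there are exactly two, one heavy for $X$ and the other heavy for $Y$. The first contains at most a proportion $2^{-t}$ of $Y\cap D$, and the second at most a proportion $2^{-t}$ of $X\cap D$. By induction each contains at most $\frac12(\abs{X\cap D}\abs{Y\cap D})^{1/t}$ points of $Z$, as required. The lemma follows on taking a ball which contains $Z$.
\end{proof}

\section{Lower bounds on the sumset and product set}\label{sec-count}

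\begin{proposition}\label{prop-split}
Let $A,B,C,k,n$ be as in Theorem~\ref{th-main}, let $t\geq2$, and put $L=k+2^t\log n$. There is a partition $A=A_\times\sqcup A_+$ such that
\[\abs{A_\times}\abs{B}\leq L^{O(k)}\abs{AB}\quad\textrm{and}\quad\abs{A_+}\abs{C}\leq L^{O(k)}n^{2/t}\abs{A+C}.\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-one}(1), every set of light scales below has size at most $L$. Let $S$ be the set of primes which divide at least $\abs{B}/4L$ elements of $B$. For $p\in S$, let $J_p$ be the set of integers which belong to $T_p(C,c)$ for at least $\abs{C}/4L$ elements $c\in C$. Double counting gives $\abs{S}\leq 4L^2$ and $\abs{J_p}\leq 4L^2$.

Factor each $a\in A$ as $a=g(a)r(a)$, where $g(a)=\prod_{p\in S}p^{\nu_p(a)}$, and let $R=\{r(a):a\in A\}$. Since $g(a)$ has at most $k$ components, we have the following.
\begin{itemize}
\item[($*$)] If, for each $p\in S$, the exponent $\nu_p(a)$ is either zero or in a given list of $L^{O(1)}$ integers, then there are at most $L^{O(k)}$ possibilities for $g(a)$.
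\end{itemize}
For $p\in S$ put
\[U_p(a)=T_p(g(a)R,a)=T_p(R,r(a))+\nu_p(a),\]
where the second equality is Lemma~\ref{lem-one}(2). Let $A_\times$ be the set of $a\in A$ such that $U_p(a)$ meets $J_p$ for every $p\in S$, and let $A_+=A\backslash A_\times$.

\medskip
\emph{Products.} Call $(a,b)\in A_\times\times B$ good if no prime divides both $r(a)$ and $b$. At most $k\leq L$ primes divide $r(a)$, and none is in $S$, so each $a\in A_\times$ is in at least $\abs{B}/2$ good pairs.

Consider the good pairs with a given product $x=ab$. Every component of $r(a)$ is a component of $x$, and $\omega(x)\leq 2k$. Allowing for the sign, there are at most $2^{2k+1}$ choices for $r(a)$. Once $r(a)$ is chosen, the definition of $A_\times$ gives
\[\nu_p(a)\in J_p-T_p(R,r(a))\quad\textrm{for all }p\in S,\]
so by ($*$) there are at most $L^{O(k)}$ choices for $g(a)$. Thus each element of $AB$ arises from at most $L^{O(k)}$ good pairs, which proves the first inequality.

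\medskip
\emph{Sums.} For each $a\in A_+$ fix a prime $q=q(a)\in S$ with $U_q(a)\cap J_q=\emptyset$. Call $(a,c)\in A_+\times C$ good if
\begin{itemize}
\item[(i)] $\nu_p(a)\notin T_p(C,c)\backslash J_p$ for every $p\in S$ dividing $a$, and
\item[(ii)] $U_q(a)\cap T_q(C,c)=\emptyset$.
\end{itemize}
For a given $a$ these are at most $k+L\leq 2L$ conditions on $c$. Each asks, for some $p\in S$, that a particular integer outside $J_p$ should not lie in $T_p(C,c)$, and so excludes fewer than $\abs{C}/4L$ elements. Hence each $a\in A_+$ is in at least $\abs{C}/2$ good pairs.

Consider the good pairs with a given sum $s=a+c$. By Lemma~\ref{lem-one}(3) and (i),
\[\nu_p(a)=\nu_p(s-c)\in J_p\cup T_p(C,s)\quad\textrm{for all }p\in S\textrm{ dividing }a.\]
By ($*$) there are at most $L^{O(k)}$ choices for $g(a)$, and there are at most $4L^2$ choices for $q$. Fix both, and let $X=g(a)R$ and $Y=s-C$. Then $a\in X\cap Y$, with $T_q(X,a)=U_q(a)$ and, by Lemma~\ref{lem-one}(2), $T_q(Y,a)=T_q(C,c)$. These two sets are disjoint by (ii), so Lemma~\ref{lem-two} leaves at most $n^{2/t}$ choices for $a$. Thus each element of $A+C$ arises from at most $L^{O(k)}n^{2/t}$ good pairs, which proves the second inequality.
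\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
The maximum in question is at least $1$, so we may assume that $k\leq\log n$. One of $A_\times$ and $A_+$ has size at least $\abs{A}/2$, so the maximum is at least $\abs{A}L^{-O(k)}n^{-2/t}$, where $L\leq 2^{t+1}\log n$. Now take $t=2+\sqrt{(\log n)/k}$.
\end{proof}

\section{Many-fold sums and products}\label{sec-many}

\begin{proof}[Proof of Theorem~\ref{th-many}]
As in \cite{ABP25}, we look at the step of slowest growth. Choose $1\leq i,j<m$ to minimise $\abs{A^{(i+1)}}/\abs{A^{(i)}}$ and $\abs{(j+1)A}/\abs{jA}$ respectively. Apply Theorem~\ref{th-main} with $B=A^{(i)}$, $C=jA$, $n=\abs{A}^m$, and $mk$ in place of $k$. It shows that one of the two minima is at least $\abs{A}^{1-o(1)}$. Multiplying the $m-1$ ratios of that kind gives the first bound.

For the second, take $B=A$, $C=AA$, and $n=\abs{A}^2$. Since $\abs{A}\leq\abs{AA}\leq\abs{A+AA}$, both ratios in Theorem~\ref{th-main} are at most $\abs{A+AA}/\abs{A}$.
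\end{proof}

\section{On the dependence on $k$}\label{sec-k}

When $k$ is of order $\log n/\log\log n$, the loss in Theorem~\ref{th-main} is $k^{O(k)}$. Here we reduce it to $k^k$. Nothing above depends on this section.

\begin{theorem}\label{th-precise}
Let $A,B,C,k,n$ be as in Theorem~\ref{th-main}, and suppose that $k\leq\delta\log n$ with $\delta\in(0,1)$. Then
\[\max\brac{\frac{\abs{A+C}}{\abs{C}},\frac{\abs{AB}}{\abs{B}}}\geq k^{-k}n^{-O(\delta^{1/3})}\abs{A}.\]
In particular, if $k\leq\delta\log\abs{A}$ then $\max(\abs{A\pm A},\abs{AA})\geq k^{-k}\abs{A}^{2-O(\delta^{1/3})}$.
\end{theorem}

This contains the bound $O(k)^{-k}\abs{A}^{12/7-O(\delta^{1/5})}$ of \cite[Theorem 8]{ABP25}. To prove it we allow the conditions defining a good pair to fail on a set of small weight. The cost is controlled by two variants of Kraft's inequality from coding theory (compare \cite[Lemma 3.2]{ZZW26}). For $x\in X$ and $J\subseteq\bbz$ put
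\[w_p(X,x;J)=\sum_{j\in J}\log\frac{\abs{X\cap D_p(x,j)}}{\abs{X\cap D_p(x,j+1)}}.\]
The terms are non-negative, and $w_p(X,x;\bbz)=\log\abs{X}$.

\begin{lemma}\label{lem-weighted}
If $X,Y\subset\bbq$ are finite and non-empty and $\epsilon=t^{-1/2}$ then
\[\sum_{z\in X\cap Y}\exp\big(-w_p(X,z;T_p(Y,z))\big)\leq(\abs{X}\abs{Y})^\epsilon.\]
\end{lemma}
\begin{proof}
For a ball $D$ of level $i$, let $F(D)$ be the same sum restricted to $z\in D$, with $T_p(Y,z)\cap[i,\infty)$ in place of $T_p(Y,z)$. Let $G(D)=(\abs{X\cap D}\abs{Y\cap D})^\epsilon$. It suffices to prove that $F(D)\leq G(D)$ for all $D$. This is clear if $\abs{X\cap Y\cap D}\leq 1$, and so for all large $i$. We use downward induction on $i$.

Suppose that $D$ meets $X\cap Y$, and that its children $D_l$ contain proportions $\alpha_l$ of $X\cap D$ and $\beta_l$ of $Y\cap D$. A child which is not heavy for $Y$ contributes $\alpha_lF(D_l)\leq\alpha_l\beta_l^\epsilon G(D)$ to $F(D)$, so we are done if no child is heavy for $Y$. If $D_1$ is heavy for $Y$ then it contributes $F(D_1)\leq\alpha_1^\epsilon G(D)$, and the other children have $\beta_l^\epsilon\leq 2^{-1/\epsilon}\leq\epsilon$. By concavity of $\alpha\mapsto\alpha^\epsilon$,
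\[F(D)\leq\big(\alpha_1^\epsilon+\epsilon(1-\alpha_1)\big)G(D)\leq G(D).\qedhere\]
\end{proof}

\begin{lemma}\label{lem-list}
Let $X$ be a set of at most $n$ non-zero rationals, each with at most $k$ components. The components of each $x\in X$ can be given non-negative weights, depending on $x$ and of total at most $\log n$, with the following property. For any $M\geq1$, $h\geq0$, and any set $W$ of size at most $kM$, there are at most $2^{k+1}(eM)^ke^h$ elements of $X$ whose components outside $W$ have total weight at most $h$.
\end{lemma}
\begin{proof}
Write $x=\pm x_1\cdots x_k$, listing the components in increasing order of their primes and padding with $1$s at the end. For $0\leq i\leq k$ let $N_i(x)$ count the elements of $X$ with the same sign as $x$ and the same $x_1,\ldots,x_i$. Give $x_i$ the weight $\log(N_{i-1}(x)/N_i(x))$. These weights telescope to at most $\log n$.

The set $W$ has at most $(eM)^k$ subsets of size at most $k$. So there are at most $2^{k+1}(eM)^k$ ways to fix the sign of $x$, its set of components in $W$, and the set $I$ of positions of its other components. These data determine $x_i$ for all $i\notin I$. Summing over the remaining entries, from the last to the first, shows that the elements with given data satisfy
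\[\sum_x\prod_{i\in I}\frac{N_i(x)}{N_{i-1}(x)}\leq1.\]
Each element that we wish to count contributes at least $e^{-h}$ to this sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-precise}]
Let $\epsilon=\delta^{1/3}$. We may assume that $\epsilon\leq1/2$, as otherwise the claim is trivial. Put $t=\epsilon^{-2}$, $L=2^{t+1}\log n$, and $M=2L/\epsilon^2$. Since $tk\leq\epsilon\log n$ and $(k^{-1}\log n)^k\leq\exp(\sqrt{k\log n})\leq n^\epsilon$, we have
\begin{equation}\label{eq-cost}
2^{O(k)}(eM)^k\leq k^kn^{O(\epsilon)}.
\end{equation}
Define $S$, $J_p$, $g$, $r$, and $R$ as in Proposition~\ref{prop-split}, but with the thresholds $\epsilon\abs{B}$ and $\epsilon\abs{C}$. Then $\abs{S}\leq k/\epsilon\leq n^\epsilon$ and $\abs{J_p}\leq L/\epsilon$. Weight the components of $r(a)$ and of $g(a)$ by applying Lemma~\ref{lem-list} to $R$ and to $g(A)$. For $p\in S$ put
\[\phi_p(a,c)=w_p\big(g(a)R,a;T_p(C,c)\big)=w_p\big(R,r(a);T_p(C,c)-\nu_p(a)\big).\]
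Let $A_\times$ be the set of $a\in A$ such that the mean of $\phi_p(a,c)$ over $c\in C$ exceeds $\epsilon\log n$ for every $p\in S$, and let $A_+=A\backslash A_\times$.

\medskip
\emph{Products.} Let $a\in A_\times$. The total weight of the components of $r(a)$ at primes dividing $b$ has mean at most $\epsilon\log n$ over $b\in B$. It is therefore at most $2\epsilon\log n$ for at least half of all $b$; call these pairs good. Given the product $x$ of a good pair, Lemma~\ref{lem-list}, with $W$ the set of at most $2k$ components of $x$, leaves $n^{O(\epsilon)}$ choices for $r(a)$. For every $p\in S$ and $c\in C$,
\[\sum_{v\in\bbz}w_p\big(R,r(a);T_p(C,c)-v\big)=\abs{T_p(C,c)}\log\abs{R}\leq L\log n.\]
Averaging over $c$, we see that $r(a)$ confines each $\nu_p(a)$ with $p\in S$ to at most $L/\epsilon$ values. The components of $g(a)$ then lie in a known set of size at most $kM$, so there are at most $(eM)^k$ choices for $g(a)$. By \eqref{eq-cost},
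\[\abs{A_\times}\abs{B}\leq k^kn^{O(\epsilon)}\abs{AB}.\]

\emph{Sums.} Let $a\in A_+$, and fix $q=q(a)\in S$ for which $\phi_q(a,c)$ has mean at most $\epsilon\log n$. Let $\psi(a,c)$ be the total weight of the components of $g(a)$ at primes $p$ with $\nu_p(a)\in T_p(C,c)\backslash J_p$. This also has mean at most $\epsilon\log n$. Hence $\phi_q(a,c)+\psi(a,c)\leq4\epsilon\log n$ for at least half of all $c$; call these pairs good. Given the sum $s$ of a good pair, let
\[W=\{p^j:p\in S,\ j\in J_p\cup T_p(C,s)\},\]
so that $\abs{W}\leq kM$. By Lemma~\ref{lem-one}(3), the components of $g(a)$ outside $W$ have total weight at most $\psi(a,c)$. Lemma~\ref{lem-list} and \eqref{eq-cost} therefore leave $k^kn^{O(\epsilon)}$ choices for $g(a)$. There are at most $n^\epsilon$ choices for $q$. Finally Lemma~\ref{lem-weighted}, applied at $q$ with $X=g(a)R$ and $Y=s-C$, leaves at most $n^{6\epsilon}$ choices for $a$. Thus
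\[\abs{A_+}\abs{C}\leq k^kn^{O(\epsilon)}\abs{A+C}.\]
Since one of $A_\times$ and $A_+$ has size at least $\abs{A}/2$, the theorem follows.
\end{proof}

\end{document}
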